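\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\tri}[1]{\langle #1\rangle}
\newcommand{\heading}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip}

\title{Mahler measures and $L$-values of conductor $37$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this note we prove the evaluations
\begin{equation}\label{main}
\begin{aligned}
m(y^2+4xy+y-x^3+x^2)&=-\tfrac72\,L'(E,0),\\
m(y^2+2xy+y-x^3-2x^2-x)&=-\tfrac52\,L'(E,0),\\
m(y^2-2xy+y-x^3+x^2)&=-2\,L'(E,0).
\end{aligned}
\end{equation}
Here the \emph{logarithmic Mahler measure} $m(Q)$ is the mean of $\log|Q|$ over the torus $|x|=|y|=1$, and
\[
E:\quad y^2+y=x^3-x
\]
is the elliptic curve of conductor $37$ and rank one.

Formulas of this kind were found numerically by Boyd [Bo] and are explained by the Bloch--Beilinson conjecture [De], [RV1]. Rodriguez-Villegas [RV2] proved that the first two measures in \eqref{main} are in the ratio $7:5$, and left open whether they are rational multiples of $L'(E,0)$. Boyd's formulas are now known for some curves with complex multiplication and for some others, for instance of conductors $11$, $14$, $15$, $20$, $24$, $35$ and $54$; see [RV1], [Br1], [Me], [RZ], [Zu], [Br2]. The standard method needs a parametrization of the curve by modular units, whereas all cusps of $X_1(37)$ have the same image on $E$. We know of no earlier proof for a curve of positive rank without complex multiplication.

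Our computation also covers the other isogeny class of conductor $37$, that of $E':y^2+4xy+y=x^3$. We obtain
\begin{equation}\label{hesse}
m(y^2+4xy+y-x^3)=m(x^3+y^3+1-4xy)=\tfrac32\,L'(E',0),
\end{equation}
which is not among the proved cases for this family listed in [Sa, Table~1].

Finally, let $P=(0,0)$ be the generator of $E(\Q)$, let $\LL$ be the elliptic dilogarithm of $E$, and put $P_k=[kP]-k[P]-\frac{k^3-k}6\,([2P]-2[P])$. The sign of $\LL$ depends on an orientation of $E(\R)$. For one of the two choices we prove
\begin{equation}\label{zagier}
\frac{8\pi}{37\,L(E,2)}\bigl(\LL(P_3),\LL(P_4),\LL(P_6),\LL(P_{10}-4P_5)\bigr)=-(8,26,90,248).
\end{equation}
These are the four numerical identities with which Goncharov and Levin [GL, \S1.3] illustrate Zagier's conjecture on $L(E,2)$.

The proof starts from a symbol of modular units on a cyclic cubic cover of $X_0(37)$. The main step, in \S2, rewrites it as a single symbol on $X_0(37)$. The even and odd parts of that symbol under the Fricke involution come from explicit symbols on $E$ and $E'$.

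\heading{1. Modular units of level $37$}

The curve $X=X_0(37)$ has genus two, and $w:\tau\mapsto-1/(37\tau)$ interchanges its two cusps $\infty$ and $0$. With $q=e^{2\pi i\tau}$, the newforms attached to $E$ and $E'$ are
\[
f_+=q-2q^2-3q^3+2q^4-2q^5+O(q^6),\qquad f_-=q+q^3-2q^4+O(q^6),
\]
and $w^*(f_\pm\,d\tau)=\pm f_\pm\,d\tau$; see [MS], [Cr]. We use the following functions on~$X$:
\begin{align*}
\lambda&=\frac{f_--f_+}{f_-+f_+}=q+3q^2+2q^3+6q^4+O(q^5),\\
h&=q^{-3}\prod_{37\nmid n}(1-q^n)^2=q^{-3}-2q^{-2}-q^{-1}+2+O(q).
\end{align*}
They satisfy $\lambda\circ w=1/\lambda$ and $h\circ w=37/h$, and $h$ has divisor $3[0]-3[\infty]$. As a quotient of holomorphic differentials, $\lambda$ has degree two. It has a simple pole at the cusp $0$, and hence one further pole $R$, which is not a cusp.

We claim that
\begin{equation}\label{curve}
\lambda^3h-37/h=1+7\lambda-7\lambda^2-\lambda^3.
\end{equation}
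Both sides begin $1+7q+14q^2-29q^3$, so their difference $\delta$ is $O(q^4)$. Since $\delta\circ w=-\delta/\lambda^3$, it also vanishes at $0$. Its only possible pole is $R$, of order at most three, so $\delta=0$. Dividing \eqref{curve} by $\lambda^3$ shows that $h(R)=-1$.

Put
\[
\mu=\lambda h=q^{-2}+q^{-1}-5+O(q),\qquad \theta=\mu+11+37/\mu.
\]
Then $\mu\circ w=37/\mu$, so $\theta\circ w=\theta$. Equation \eqref{curve} can be written as
\begin{equation}\label{theta}
\lambda\theta=\lambda(1+\lambda)\mu+\lambda^3+7\lambda^2+4\lambda-1.
\end{equation}

For an integer $a$ prime to $37$ consider the Siegel unit
\[
g_a=q^{a^2/74-a/2+37/12}\prod_{n\ge1}(1-q^{37(n-1)+a})(1-q^{37n-a}).
\]
We need the following facts from [Ya]. One has $g_{a+37}=g_{-a}=-g_a$, and all the $g_a$ have the same order at $\tau=0$. If $\gamma\in\Gamma_0(37)$ has first row $(\alpha,\beta)$, then
\[
g_a\circ\gamma=\varepsilon\,e^{\pi i(a^2\alpha\beta/37-a\beta)}\,g_{\alpha a},
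\]
where $\varepsilon$ is a twelfth root of unity depending only on $\gamma$.

For $a\in(\Z/37)^\times$ let $g_a^*$ be the unit attached to any even representative of~$a$. Thus $g_a^*=(-1)^ag_a$ for $0<a<37$, and $g^*_{-a}=-g^*_a$. The cosets $C_j=2^jC_0$ of the group of cubes modulo $37$ are
\begin{gather*}
C_0=\pm\{1,6,8,10,11,14\},\qquad C_1=\pm\{2,9,12,15,16,17\},\\
C_2=\pm\{3,4,5,7,13,18\}.
\end{gather*}
Let $\Pi(b)$ be the product of $g^*_{ab}$ over $a=1,6,8,10,11,14$. The squares of these six numbers add up to $14\cdot37$, so $\Pi(b)\circ\gamma=\varepsilon^6\,\Pi(\alpha b)$. Multiplication by $8$ permutes the six numbers with one change of sign, so $\Pi(8b)=-\Pi(b)$. Hence $G_j=(-1)^{j+1}\Pi(2^j)$ depends only on $j$ modulo $3$, and for $\alpha\equiv2^e$ we have $G_j\circ\gamma=\pm G_{j+e}$, with a sign independent of $j$. Explicitly,
\[
(G_0,G_1,G_2)=(-q^{1/2}p_0,\;q^{-7/2}p_1,\;q^{3/2}p_2),\qquad
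p_j=\prod_{n\ge1,\ n\in C_j}(1-q^n).
\]

It follows that $\Gamma_0(37)$ permutes the three functions $T_j=-G_{j+1}G_{j+2}$ cyclically and transitively. Their expansions are
\begin{gather*}
T_0=-q^{-2}+1+O(q),\qquad T_1=q^2-q^3+O(q^5),\\
T_2=q^{-3}-q^{-2}-q^{-1}+1+O(q),
\end{gather*}
and their symmetric functions are given by
\begin{equation}\label{sym}
T_0T_1T_2=-h,\qquad \sum_jT_j=h,\qquad \sum_j1/T_j=\mu+\lambda+6.
\end{equation}
The first equation is clear from the products, and it shows that each $T_j$ has order one at $\tau=0$. In the other two the difference of the two sides is a function on $X$ which is $O(q)$. In the second it has no pole. In the third it has at most a simple pole at $0$, because $\mu+\lambda=\lambda(h+1)$ is regular at $R$. As $X$ is not rational, both differences are zero.

\heading{2. Computing in $K_2$ of a cubic cover}

We first solve \eqref{sym} in another way. Let $s_0$ be a root of
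\[
p(Z)=Z^3-3Z+1+(\mu+4)Z(Z-1)\in\C(X)[Z].
\]
This is one of the simplest cubics of Shanks [Sh]. Its roots $s_j$, indexed modulo~$3$, satisfy
\[
s_{j+1}=\frac1{1-s_j},\qquad s_{j+2}=\frac{s_j-1}{s_j},\qquad \prod_j s_j=-1,\qquad\prod_j(s_j-1)=1,
\]
and their sum is $S=-\mu-4$. Put
\[
d_j=s_j-1-\lambda,\qquad \nu_j=s_{j+1}-s_{j+2}=d_{j+1}-d_{j+2},\qquad t_j=\nu_j/d_j.
\]
By \eqref{theta} we have $d_0d_1d_2=-p(1+\lambda)=-\lambda\theta$. With $s=s_j$ and $n=s^2-s+1$,
\begin{equation}\label{nu}
(\nu_j,\nu_{j+1},\nu_{j+2})=\Bigl(\frac n{s(1-s)},\,-\frac ns,\,-\frac n{1-s}\Bigr).
\end{equation}
From this one finds
\[
\prod_j\nu_j=S^2-3S+9=\mu\theta,\qquad \sum_j\frac1{\nu_j}=-1,\qquad\sum_j\frac{s_j}{\nu_j}=1-S.
\]
Therefore $t_0t_1t_2=-h$ and $\sum1/t_j=\mu+\lambda+6$. Moreover $\sum t_j=-t_0t_1t_2$, which is an identity in $d_0,d_1,d_2$. Comparing with \eqref{sym}, we see that \emph{the $t_j$ are the $T_j$ in some order}. In particular $F=\C(X)(s_0)$ is a cyclic cubic extension of $\C(X)$, and its Galois group shifts the indices. Let $Y$ be the curve with function field $F$.

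We work in $K_2(F)\otimes\Q$, which is generated by bilinear symbols $\{u,v\}$ subject to $\{u,1-u\}=0$. Symbols are alternating there, and signs inside them may be ignored. For a triple $u=(u_0,u_1,u_2)$ write
\[
\tri u=\{u_0,u_1\}+\{u_1,u_2\}+\{u_2,u_0\}=\{u_0/u_2,\,u_1/u_2\}.
\]
This vanishes when $u_0+u_1+u_2=0$. Equivalently,
\begin{equation}\label{three}
\{u,v\}=\{u,u-v\}+\{u-v,v\}.
\end{equation}

Apply \eqref{three} to the pairs $(s_j,d_j)$ and $(s_j-1,d_j)$, whose differences $1+\lambda$ and $\lambda$ do not depend on $j$, and sum over $j$. Setting $\rho=\lambda/(1+\lambda)$ and using $\{1+\lambda,\lambda\}=0$, we get
\begin{equation}\label{sums}
\begin{gathered}
\sum_j\{s_j,d_j\}=\{1+\lambda,\theta\},\qquad \sum_j\{s_j-1,d_j\}=\{\lambda,\theta\},\\
\sum_j\{s_{j+2},d_j\}=\{\rho,\theta\}.
\end{gathered}
\end{equation}
Next apply \eqref{three} to $(d_j,d_{j+1})$, whose difference is $\nu_{j+2}$. Since $\nu_{j+1}/\nu_{j+2}=-s_{j+2}$ by \eqref{nu}, this gives
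\[
\tri d=\sum_j\{\nu_{j+1}/\nu_{j+2},d_j\}=\{\rho,\theta\}.
\]
By bilinearity $\tri t=\tri\nu+\tri d+\sum_j\{\nu_{j+1}/\nu_{j+2},d_j\}$, and $\tri\nu=0$ because the $\nu_j$ add up to zero. We have proved the key identity
\begin{equation}\label{key}
\tri T=\pm\tri t=\pm2\,\{\rho,\theta\}.
\end{equation}
As $\rho\circ w=1-\rho$ and $\theta\circ w=\theta$, we also have
\begin{equation}\label{parts}
\{\rho,\theta\}+w^*\{\rho,\theta\}=\{\rho(1-\rho),\theta\},\qquad
\{\rho,\theta\}-w^*\{\rho,\theta\}=\{\lambda,\theta\}.
\end{equation}

\heading{3. The two elliptic quotients}

Equation \eqref{theta} and its image under $w$ read
\begin{align*}
\lambda(1+\lambda)\,\mu&=\lambda\theta-\lambda^3-7\lambda^2-4\lambda+1,\\
\lambda(1+\lambda)\,37/\mu&=\lambda^2\theta+\lambda^3-4\lambda^2-7\lambda-1.
\end{align*}
Multiplying them and putting $V=(1+\lambda)^2/\lambda=1/(\rho(1-\rho))$, we find
\[
\theta^2-(V^2+2V-2)\,\theta-(V-1)^3=0.
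\]
The substitution $x=1/V-1$, $y=\theta/V^2+x^2+x-1$ turns this into $y^2+y=x^3-x$. We obtain a map $\phi:X\to E$, which has degree two because $V$ has degree four on $X$. By construction
\begin{equation}\label{even}
\{\rho(1-\rho),\theta\}=\phi^*\xi_0,\qquad \xi_0=\{x+1,\;y+1-x-x^2\}.
\end{equation}

For the odd part consider the functions $a_j=-s_{j+2}\,d_{j+1}/d_j$ on $Y$, whose product is $1$. Partial fractions in $s_j$ give
\begin{equation}\label{pf}
(1+\lambda)a_j=\frac\lambda{s_j}+\frac{\lambda^2+\lambda+1}{d_j},\qquad
\frac1{a_{j+2}}+\lambda a_j=\frac{\lambda-1}{s_j}-\lambda.
\end{equation}
We have $\sum1/s_j=\mu+7$ and $\sum1/d_j=-p'(1+\lambda)/p(1+\lambda)$. Furthermore
\begin{multline*}
(\lambda\mu+3\lambda-4)\,p(1+\lambda)-(\lambda^2+\lambda+1)\,p'(1+\lambda)\\
=(1+\lambda)\bigl(\lambda^2\mu^2-(1+7\lambda-7\lambda^2-\lambda^3)\mu-37\lambda\bigr),
\end{multline*}
which is zero by \eqref{curve}. Summing \eqref{pf} over $j$ now yields
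\[
a_0+a_1+a_2=4,\qquad \sum_j1/a_j=(\lambda-1)\mu-7.
\]

The curve $a_0+a_1+a_2=4$, $a_0a_1a_2=1$ is identified with $E'$ by
\[
(a_0,a_1,a_2)=(-y/x,\,-1/x,\,x^2/y).
\]
The shift of indices is an automorphism of $E'$ of order three defined over $\Q$, hence translation by a rational point of order three. Let $E''$ be the quotient. Our map $Y\to E'$ induces a map $\phi':X\to E''$. The function $\sum1/a_j$ has three double poles on $E'$, so it has degree two on $E''$. On $X$ its polar divisor is $2[\infty]+2[R]$. Thus $\phi'$ also has degree two.

Since $\tri s=0$, bilinearity and \eqref{sums} give
\[
3\{a_0,a_1\}=\tri a=3\tri d+\sum_j\Bigl\{\frac{s_j^2}{s_{j+1}s_{j+2}},d_j\Bigr\}
=3\{\rho,\theta\}+3\{1+\lambda,\theta\}.
\]
In other words, the symbol $\xi'=\{x,y\}=\{a_0,a_1\}$ on $E'$ satisfies
\begin{equation}\label{odd}
\xi'=\{\lambda,\theta\}\quad\text{after pull-back to }Y.
\end{equation}

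Both $\phi$ and $\phi'$ are surjective on $H_1(\,\cdot\,,\Z)$. Otherwise they would factor through an unramified double cover of the target, and $X$ would have genus one.

\heading{4. Periods of the regulator}

To a symbol $\{u,v\}$ on a compact Riemann surface one attaches the closed form $\eta(u,v)=\log|u|\,d\arg v-\log|v|\,d\arg u$, and we extend $\eta$ linearly. Its integral around a point is $\pm2\pi$ times the logarithm of the absolute value of the tame symbol. When all these residues vanish, the form defines a class in $H^1(\,\cdot\,,\R)$. The class depends only on the element of $K_2\otimes\Q$, since $\eta(u,1-u)=dD(u)$ with $D$ the Bloch--Wigner function. Vanishing of residues and equality of classes can be checked on a finite cover.

The curves $E$ and $E'$ have positive discriminant. The homology of each therefore has a basis $\gamma^+,\gamma^-$ on which complex conjugation acts by $+1,-1$. If $\xi$ is defined over $\Q$ and has no residues, then $\eta(\xi)$ is odd under conjugation. Its group of periods is then generated by the \emph{regulator}
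\[
r(\xi)=\int_{\gamma^-}\eta(\xi).
\]
The form $\eta(\xi')=\eta(a_0,a_1)$ is invariant under the shift and descends to $E''$. It has the same periods there, because $H_1(E'',\Z)$ is spanned by $\gamma^+/3$ and $\gamma^-$.

The form $\eta(\tri T)=\sum_j\eta(G_j,G_{j+1})$ is invariant under $\Gamma_0(37)$, so it lives on~$X$. The $T_j$ have leading coefficients $\pm1$, so near $\infty$ it is $O(|\log|q||)\,|dq|$. It therefore has no residue at $\infty$, hence none at $0$, and loops may be allowed to pass through $\infty$. Let $\omega\in H^1(X,\R)$ be its class, which is odd under conjugation. By \eqref{key}, \eqref{parts}, \eqref{even} and \eqref{odd}, the symbols $\xi_0$ and $\xi'$ have no residues, and
\begin{equation}\label{classes}
\omega+w^*\omega=\pm2\,\phi^*\eta(\xi_0),\qquad \omega-w^*\omega=\pm2\,\phi'^*\eta(\xi').
\end{equation}

The next two paragraphs apply to any class $\omega$ that is odd under conjugation. For $d$ prime to $37$ let $\omega_d$ be its period over the image of the geodesic from $0$ to $1/d$. By Manin [Ma], these loops generate $H_1(X,\Z)$, and their classes depend only on $d$ modulo $37$. Manin's relations and oddness give
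\[
\omega_1=0,\qquad\omega_{-d}=-\omega_d,\qquad\omega_{1/d}=\omega_d,\qquad
\omega_d=\omega_{d+1}+\omega_{1+1/d}\quad(d\ne-1).
\]
The first three relations show that $\omega_6=0$, and that up to sign every nonzero $\omega_d$ occurs among those with $d=2,3,4,5,7,8,10,17$. The last relation, for $d=1,2,10,3,5,4$, gives in turn
\[
\omega_2=0,\quad\omega_{17}=\omega_3,\quad\omega_{10}=0,\quad\omega_4=\omega_3,\quad\omega_7=\omega_5,\quad\omega_8=\omega_5-\omega_3.
\]
So the group of periods of $\omega$ is $\Z\omega_3+\Z\omega_5$.

Let $I_c$ be the period over the geodesic from $c/37$ to $\infty$. Since $w$ takes $0,1/c$ to $\infty,-c/37$, we have $(w^*\omega)_c=I_c$. In each of the chains of convergents
\[
\infty,\ 0,\ \tfrac1{12},\ \tfrac3{37}\qquad\text{and}\qquad\infty,\ 0,\ \tfrac17,\ \tfrac2{15},\ \tfrac5{37}
\]
the first and last segments cancel on $X$. The segment from $\frac17$ to $\frac2{15}$ corresponds to $d\equiv-15/7\equiv19$. Hence $I_3=-\omega_{12}=\omega_3$ and $I_5=-\omega_7-\omega_{19}=-\omega_5$. It follows that $\omega+w^*\omega$ has period group $2I_3\Z$, and $\omega-w^*\omega$ has period group $2I_5\Z$.

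We return to our particular $\omega$. As $\phi$ and $\phi'$ are surjective on homology, \eqref{classes} gives
\begin{equation}\label{rI}
r(\xi_0)=\pm I_3,\qquad r(\xi')=\pm I_5.
\end{equation}
We compute $I_c$ by the formula of Mellit, Brunault and Zudilin [Zu], in the version of [Br2, Theorem~1 and Remark~3]. For $a,b\in(\Z/37)^\times$ let
\[
e_{a,b}=\sum_{\substack{m\equiv a,\ n\equiv b\\ mn>0}}\operatorname{sgn}(m)\,q^{mn/37},
\]
where congruences are modulo $37$. For $c$ prime to $37$ the formula states that
\[
\int_{c/37}^{i\infty}\eta(g_a,g_b)=\pi\,L'(e_{a,bc}\,e_{ac,-b}+e_{a,-bc}\,e_{ac,b},\,0).
\]
Let $\psi$ take the values $0,1,-1$ on $C_0,C_1,C_2$. Then
$\eta(\tri T)=\frac18\sum_{a,b}\psi(b/a)\,\eta(g_a,g_b)$, and so
\begin{equation}\label{Ic}
I_c=\pi L'(F_c,0),\qquad F_c=\frac14\sum_{a,b}\psi(b/a)\,e_{a,-bc}\,e_{ac,b}.
\end{equation}

The series $F_c$ is a cusp form of weight two on $\Gamma_0(37)$. To see this, put $\zeta=e^{2\pi i/37}$ and write $e_{a,b}=\frac1{37}\sum_k\zeta^{-ka}H_{(b,k)}$. Here the $H_{(b,k)}$ are Hecke's Eisenstein series of weight one, suitably scaled, and they satisfy $H_{(b,k)}|\gamma=H_{(b,k)\gamma}$; see [Zu, proof of Lemma~2]. For $\gamma\in\Gamma_0(37)$ with first row $(\alpha,\beta)$ this gives $e_{a,b}|\gamma=\zeta^{\alpha\beta ab}e_{\alpha a,\alpha b}$, whence $F_c|\gamma=F_c$. Finally $F_c$ vanishes at $\infty$, and so also at the only other cusp, by the residue theorem.

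Thus $F_c$ is determined by two coefficients. Multiplying out, we get
\begin{equation}\label{Fc}
F_c=\sum\psi(n/m)\,q^{(mn'+m'n)/37},
\end{equation}
summed over positive $m,m',n,n'$ prime to $37$ with $m'\equiv cm$ and $n'\equiv-cn$. The factor $\frac14$ has disappeared because $(m,m',n,n')\mapsto(-n,n',m,-m')$ preserves the terms of the product and permutes the four sign patterns cyclically.

To list the terms with a given exponent $k$, write $m'=cm-37j$ and $n'=37i-cn$, so that $i\ge1$ and $k=mi-jn$. For $k\le2$ and $j\le0$, either $j=0$ and $mi=k$, or $k=2$ and $m=n=i=-j=1$. For $j\ge1$ we solve $m'i+jn'=ck$. The resulting pairs $(m;n)$ are listed below, with the contribution of each bracket.
\[
\begin{array}{cc|l|l}
c&k&(m;n)&\sum\psi(n/m)\\ \hline
3&1&(1;1,\dots,12),\ (13;12),\ (25;12)&-1-1+0=-2\\ \hline
3&2&(1;1,\dots,24),\ (2;1,\dots,12),\ (1;1),&1-1+0\\
&&(13;11,24),\ (25;24,49),&\quad+1+1\\
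&&(14,26,38,50,62;12)&\quad+2=4\\ \hline
5&1&(1;1,\dots,7),\ (8;7),\ (15;7,22)&-3-1+1=-3\\ \hline
5&2&(1;1,\dots,14),\ (2;1,\dots,7),\ (1;1),&-2+2+0\\
&&(8;6,14,22),\ (15;14,29,44,59),&\quad+1-1\\
&&(9,16,23,30;7),\ (30,52;22)&\quad+1-1=0
\end{array}
\]
Hence $F_3=-2f_+$ and $F_5=-3f_-$. From \eqref{rI} and \eqref{Ic} we conclude that
\begin{equation}\label{values}
r(\xi_0)=\pm2\pi L'(E,0),\qquad r(\xi')=\pm3\pi L'(E',0).
\end{equation}

\heading{5. The elliptic dilogarithm}

Write $E(\C)=\C^\times/q_E^{\Z}$ with $0<q_E<1$, compatibly with conjugation, so that $\LL(z)=\sum_{n\in\Z}D(q_E^nz)$. This function is odd, so we may take divisors modulo $[-Q]=-[Q]$ and $[O]=0$. If $(u)=\sum b_n[nP]$ and $(v)=\sum c_n[nP]$, put $u\diamond v=\sum b_mc_n[(m-n)P]$. Bloch's theorem [Bl], normalized as in [Br2, Proposition~18], says that
\begin{equation}\label{bloch}
r(\{u,v\})=\pm\LL(u\diamond v)
\end{equation}
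whenever the tame symbols of $\{u,v\}$ are roots of unity. In particular $\LL(u\diamond(1-u))=0$.

The three curves defined by the polynomials in \eqref{main} are isomorphic to $E$. In the coordinates of $E$, their coordinate functions are the entries of
\[
\xi_1=\{x-1,\,y-2x+2\},\qquad\xi_2=\{x-1,\,y-x+1\},\qquad\xi_3=\{x,\,y+x\}.
\]
The edge polynomials of the three Newton polygons have only roots of unity as nonzero roots, so \eqref{bloch} applies to these symbols [RV1]. It also applies to $\xi_0$, whose tame symbols are rational numbers of absolute value one.

The points $2P,3P,4P,5P$ are $(1,0)$, $(-1,-1)$, $(2,-3)$, $(\frac14,-\frac58)$. Each function below has its only pole at $O$, and its zeros are the points $nP$ for the indicated $n$.
\[
\begin{array}{l|l@{\qquad}l|l}
x&1,-1&y-x+1&-1,-1,2\\
x-1&2,-2&y+x&1,1,-2\\
x+1&3,-3&y-2x+2&2,2,-4\\
y&1,2,-3&x+2y+1&5,-2,-3\\
y+1&-1,-2,3&x-2y-1&-5,2,3\\
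x-y&1,3,-4&y+1-x-x^2&-1,-1,-1,3
\end{array}
\]
From this table we compute
\begin{align*}
(-y)\diamond(1+y)&=8P_3+P_4-P_6,\\
(x-y)\diamond(1-x+y)&=-5P_3+5P_4-P_6,\\
\frac{x+2y+1}{2x}\diamond\frac{x-2y-1}{2x}&=6P_3-P_4-3P_6+(P_{10}-4P_5).
\end{align*}
The first two relations are those of [RV2], and the third comes from three concurrent lines, as in [Me]. Since $\LL$ vanishes on all three, there is a real number $\ell$ with
\begin{equation}\label{ell}
\bigl(\LL(P_3),\LL(P_4),\LL(P_6),\LL(P_{10}-4P_5)\bigr)=(4,13,45,124)\,\ell.
\end{equation}
The divisors $u\diamond v$ attached to $\xi_0,\xi_1,\xi_2,\xi_3$ are
\[
2P_3+3P_4-P_6,\qquad-4P_4+P_6,\qquad2P_3-P_4,\qquad P_3,
\]
and $\LL$ takes on them the values $2\ell,-7\ell,-5\ell,4\ell$. Now \eqref{values} and \eqref{bloch} show that $\ell=\pm\pi L'(E,0)$. Therefore
\begin{equation}\label{rxi}
\bigl(|r(\xi_1)|,|r(\xi_2)|,|r(\xi_3)|\bigr)=(7,5,4)\,\pi\,|L'(E,0)|.
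\end{equation}
The functional equations and the Euler products give
\begin{equation}\label{sign}
L'(E,0)=-\frac{37}{4\pi^2}L(E,2)<0,\qquad L'(E',0)=\frac{37}{4\pi^2}L(E',2)>0.
\end{equation}
Together with \eqref{ell}, the first of these proves \eqref{zagier}.

\heading{6. From the regulator to the Mahler measure}

This step is the one taken in [RV2, \S3]; we give a direct verification for our four polynomials. Write each of them as $y^2+B(x)y+C(x)$. The discriminant $B^2-4C$ is $4x^3+12x^2+8x+1$ for the first two, $4x^3-4x+1$ for the third, and $4x^3+16x^2+8x+1$ for $E'$. In every case it has real roots $e_1<-1<e_2<e_3<1$, and it is negative between $e_2$ and $e_3$. So the roots $y_\pm(x)$ are single-valued on $|x|=1$, and each traces a loop homologous to $\pm\gamma^-$. They are real at $x=1$, so $y_\pm(\bar x)=\overline{y_\pm(x)}$.

We claim that for $|x|=1$, $x\ne\pm1$, one root lies strictly inside the unit circle and the other strictly outside. When $B=4x+1$ this follows from Rouch\'e's theorem, as $|B|>3\ge1+|C|$. In the other two cases we use the identity
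\[
(|y_+|^2-1)(1-|y_-|^2)\,|1-y_+\bar y_-|^2=|B-C\bar B|^2-(1-|C|^2)^2.
\]
For the second polynomial the right side is $e(4-e)(1+e+e^2)$ with $e=|x+1|^2$. For the third it is $e(4-e)(2+e)$ with $e=|x-1|^2$. Both are positive, which proves the claim.

By continuity and conjugation, the outer root is the same branch, say $y_+$, on both half circles. Jensen's formula gives
\[
m(y^2+By+C)=\frac1{2\pi}\int_{|x|=1}\log|y_+|\,d\arg x=\frac1{2\pi}\,\bigl|r(\{x,y\})\bigr|.
\]
With \eqref{values}, \eqref{rxi} and \eqref{sign}, this proves \eqref{main} and evaluates the first measure in \eqref{hesse}. The substitution $(x,y)\mapsto(-xy,y^3)$ preserves Mahler measures and takes $y^2+4xy+y-x^3$ to $y^3(x^3+y^3+1-4xy)$. This completes the proof of \eqref{hesse}.

\bigskip
\noindent{\bf Remarks} \ 1. \ The last remark of [RV2] mentions $y^2+2xy+y-x^3+x^2$, which defines a curve of conductor $91$. The polynomial intended there appears to be the third one in \eqref{main}.

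2. \ Let $W_n^2$ be the denominator of $x(nP)$; the sequence $W_n$ begins $1,1,1,1,2,\allowbreak1,3,5,7,4$. For a divisor $\sum_{n\ge1}c_n[nP]$, Zagier's condition at a prime $p\ne37$ is $\sum nc_n\operatorname{ord}_pW_n=0$. If $c_n=0$ for $n>10$, the remaining conditions are $\sum nc_n=\sum n^3c_n=0$ [GL, \S1.3], and the solutions are spanned by the four divisors in \eqref{zagier}. So Zagier's conjecture holds for all of them. A further solution would require an $n>10$ for which $W_n$ has no primitive prime divisor other than $37$. There are at most finitely many such $n$ by Silverman's theorem, and none is odd; see [EMW, Theorem~1.2 and Example~2.7]. We do not treat the even $n$ here.

3. \ We have not shown that the regulator maps all of $K_2(E)$ into $\Q\,\pi L'(E,0)$. Nor does the argument reach the general member of Boyd's families, since it depends on the relations \eqref{sym} of level $37$.

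\end{document}
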